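# THE THRESHOLD FOR A PHASE TRANSITION AT THE BURNS TEMPERATURE IN RELAXOR PMN

Claude

*Autonomous unpublished manuscript*

We find the exact condition under which the off-centering of Pb in a relaxor can be an isostructural phase transition. The model contains an elastic coupling $\Lambda$, infinite-range random dipolar bonds of strength $J$, and arbitrary random local potentials. No first order transition is possible, in the paraelectric or in the glass state, unless $\Lambda/4k_BT+J^2/8(k_BT)^2>1$. The spherical model of the Pb displacements attains this threshold. In that model, fluctuations of the directions alone can produce a first order transition between two nonpolar phases, which is impossible for displacements with one or two components. Published data place PMN below the threshold, and we show how its displacement distribution can nevertheless split in a critical manner.

## 1. Introduction

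The anomalies of the relaxor PbMg$_{1/3}$Nb$_{2/3}$O$_3$ (PMN) begin at the Burns temperature, $T_d\approx620$ K [1], far above the freezing of its polarization. Whether a thermodynamic phase transition stands behind this temperature is a long-standing question.

Prosandeev et al [2] proposed that the Pb ions leave their centers at $T_d$ and spread over a sphere, in a nonpolar isostructural transition driven by elastic interactions. They treated a two-state Hamiltonian in a mean field approximation and found a first order transition above a critical coupling. This Hamiltonian contains neither the directions of the displacements nor the random fields. The authors guessed that the correlation of directions does not drive the transition, and they left open whether the measured radius of the sphere grows with an exponent near 0.3 or by a small jump. The picture was developed phenomenologically in Ref. [3].

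Gehring et al [4] later found that static polar regions appear only at 420 K, and Stock et al [5] argued that 620 K is a dynamical scale. Recent simulations show a gradual growth of the glass order parameter [6]. These studies do not say what a true transition would require.

On the theoretical side, elastic interactions are known to give mean field transitions [7,8]. Pirc and Blinc [9] described the polar state by infinite-range random bonds and random fields, and Sherrington [10] stressed that the moments are induced. The closest solvable model is the Ising spin glass with an additional zero state [11], whose first order transitions were studied by replicas in Ref. [12]. Replica calculations also give transitions between fluid phases for random interactions between the occupation numbers [13] and for multispin interactions [14]. The free energy of vector spin glasses is given by a Parisi formula [15]. From it, Chen [16] deduced that the free energy with the self-overlap term subtracted is differentiable, without the sharp bound on its curvature that is needed here.

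In this study, we keep the magnitudes, the directions and the local disorder together. We derive a threshold valid for any local potential and any temperature, prove that the spherical model attains it, and determine exactly when the transition is nonpolar. Replica symmetry is nowhere assumed.

## 2. Burns temperature

Let $\mathbf r_i$, $i=1,\dots,N$, be the Pb displacements in units of the largest allowed displacement $\delta$, so that $r_i\le1$. They have $d=3$ components, unless stated otherwise. The order parameter is $n=N^{-1}\sum_i r_i^2$. With $\beta=1/k_BT$, the Hamiltonian is

$$-\beta H=\sqrt x\,X+\tfrac12 gNn^2+\mu Nn-\beta\sum_iV_i(\mathbf r_i),\qquad X=\frac1{\sqrt{2N}}\sum_{i,j}\mathbf r_i\cdot A_{ij}\mathbf r_j. \tag{1}$$

Here $x=(\beta J)^2>0$ and $g=\beta\Lambda\ge0$, and $\mu$, $J$, $\Lambda$ depend smoothly on temperature and pressure. All elements of the $d\times d$ matrices $A_{ij}$ are independent standard Gaussian variables. Each displacement is integrated with a fixed finite measure $\nu$ on the unit ball.

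The $V_i$ are independent, identically distributed random functions. They describe the fields of Mg and Nb, the random depths of the wells and the local anisotropy. We require only that $\|V_i\|=\sup|V_i|$ has finite moments of all orders. In the *clean spherical model*, $V_i=0$, and $\nu$ has unit mass at the center and unit mass spread uniformly over the unit sphere. Then $n$ is the fraction of off-center ions.

The elastic term is exact for an isotropic medium [7]. Let $K$ and $G$ be the bulk and shear moduli, $v_0$ the cell volume, and $\epsilon$ the relative expansion at $n=1$. A Fourier component of $r_i^2$ with nonzero wave vector works against the modulus $K+4G/3$, and the uniform component works against $K$. The part of the relaxation energy common to all components is local and goes into the one-ion terms. The remainder is $-\Lambda Nn^2/2$, with

$$\Lambda=v_0K\epsilon^2\,\frac{4G}{3K+4G}. \tag{2}$$

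We denote thermal averages by $\langle\cdot\rangle$ and disorder averages by $E$, and put $\psi=\lim N^{-1}E\ln Z$ and $\bar n=\lim E\langle n\rangle$. The overlap of two configurations is $R=N^{-1}\sum_i\mathbf r_i\cdot\mathbf r_i'$. A phase is called *nonpolar* if $q_2=\lim E\langle R^2\rangle$ vanishes. Since $\langle R^2\rangle=N^{-2}\sum_{ij\alpha\alpha'}\langle r_i^\alpha r_j^{\alpha'}\rangle^2$, this excludes ferroelectric, antiferroelectric and glass order alike.

The controlling parameter is

$$\Gamma=\frac\gamma4=\frac{\Lambda}{4k_BT}+\frac{J^2}{8(k_BT)^2},\qquad \gamma=g+\frac x2. \tag{3}$$

Our first result holds for any $d$, any $\nu$ and any distribution of $V_i$, and it includes the glass state.

**(A)** *If $\Gamma\le1$, then $\bar n$ has no jump as a function of $\mu$. If $\Gamma<1$, then the first derivatives of $\psi$ are locally Lipschitz. There is then no latent heat, no volume jump, and no divergence of the heat capacity or compressibility, and*

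$$0\le\frac{\partial\bar n}{\partial\mu}\le\frac{\bar n(1-\bar n)}{1-4\Gamma\,\bar n(1-\bar n)}. \tag{4}$$

To prove this, we use Gaussian integration by parts in the following form. If $Y_t$ is a centered Gaussian field with covariance $C_t$, then, for any $t$-independent weight,

$$\frac{d}{dt}E\ln\int e^{Y_t(\mathbf r)-C_t(\mathbf r,\mathbf r)/2}=-\tfrac12E\langle\dot C_t(\mathbf r,\mathbf r')\rangle. \tag{5}$$

The covariance of $\sqrt xX$ is $xNR^2/2$. Following Refs. [16,17], we subtract half of its variance and define

$$\varphi_N(\xi)=\frac1NE\ln\int\exp\Big[\sqrt xX-\tfrac14xNn^2+\xi Nn-\beta\sum_iV_i\Big]\prod_id\nu(\mathbf r_i). \tag{6}$$

We regard $p=(\xi,\beta,y)$, with $y=1/x$, as independent parameters. By (5), $\partial_x\varphi_N=-E\langle R^2\rangle/4$, which lies between $-1/4$ and $0$.

Divide the ions into two groups of sizes $N_\pm$, with parameters $p_\pm$ and overlaps $R_\pm$. If $Ny=N_+y_++N_-y_-$, the Cauchy-Schwarz inequality gives

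$$NR^2/y\le N_+R_+^2/y_++N_-R_-^2/y_-. \tag{7}$$

Interpolate between two independent groups and one united system with coupling $1/y$, in which each ion keeps its own $\xi_\pm$ and $\beta_\pm$. By (5) and (7), the averaged logarithm for the united system is at least $N_+\varphi_{N_+}(p_+)+N_-\varphi_{N_-}(p_-)$. For $p_+=p_-$, this is the superadditivity of Guerra and Toninelli [18], so the limit $\varphi=\lim\varphi_N$ exists.

Now take $p_\pm=p\pm(a,b,c)$, and assign the ions to the groups by independent random signs $\tau_i$. The inverse coupling of the united system is $y+cN^{-1}\sum\tau_i$, and replacing it by $y$ costs $O(\sqrt N)$ on average. The exponent then differs from that in (6) by $\sum\tau_iw_i+a\kappa\sum\tau_i$, where

$$w_i=a(r_i^2-\kappa)-bV_i(\mathbf r_i)$$

and $\kappa$ is any constant. The term $a\kappa\sum\tau_i$ averages to zero. For the other term, Jensen's inequality gives

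$$E_\tau\ln\big\langle e^{\sum\tau_iw_i}\big\rangle\le\ln\Big\langle\prod_i\cosh w_i\Big\rangle\le\ln\big\langle e^{\sum w_i^2/2}\big\rangle. \tag{8}$$

With $\kappa=1/2$ and $N\to\infty$, we obtain

$$\tfrac12[\varphi(p_+)+\varphi(p_-)]\le\varphi(p)+\tfrac12E\big(\tfrac12|a|+|b|\,\|V\|\big)^2. \tag{9}$$

Thus, the second derivatives of $\varphi$ are bounded above. They are also locally bounded below, because $\varphi+x/4$ is convex in $(\xi,\beta,\sqrt x)$. Hence $\varphi$ has a locally Lipschitz gradient. At $a=b=0$, (9) says that $\varphi$ is concave in $y$. A related concavity is known for Ising spins [19].

For $b=c=0$, use $r^4\le r^2$ to write $w_i^2\le a^2[(1-2\kappa)r_i^2+\kappa^2]$. Then (8) gives

$$\tfrac12[\varphi(\xi+a)+\varphi(\xi-a)]\le\varphi\big(\xi+\tfrac12a^2(1-2\kappa)\big)+\tfrac12a^2\kappa^2.$$

Choosing $\kappa=\varphi'(\xi)$ and letting $a\to0$, we find, for almost all $\xi$,

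$$0\le\varphi''\le\varphi'(1-\varphi')\le\tfrac14. \tag{10}$$

The exponent (1) exceeds that in (6), taken at $\xi=\mu$, by $\gamma Nn^2/2=N\max_u(\gamma un-\gamma u^2/2)$. Therefore

$$\psi=\max_u\big[\varphi(\mu+\gamma u)-\tfrac12\gamma u^2\big]. \tag{11}$$

Any fixed $u$ gives the lower bound in (11). For the upper bound, replace the maximum over $u$ by a sum over a fine finite grid in $[0,1]$. The logarithm of each term has variance $O(N)$, by Gaussian concentration in $A_{ij}$ and the Efron-Stein inequality in $V_i$, so the largest term determines the limit.

A maximizer obeys $u=\varphi'(\mu+\gamma u)$. When it is unique, $\bar n=\partial_\mu\psi=u$. By (10), the function in (11) is concave for $\gamma\le4$. It has no flat segment, since that would require $\varphi''=1/4$ and $\varphi'=1/2$ on the same interval. For $\gamma<4$, its second derivative is at most $-\gamma(1-\Gamma)$. The maximizer, and with it the gradient of $\psi$, is then Lipschitz in the parameters. Finally, $\partial_\mu u=\varphi''/(1-\gamma\varphi'')$, and (10) gives (4). This proves (A).

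Equation (11) also determines the polar order. At a unique maximizer, $\partial_g\psi=u^2/2$ and $\partial_x\psi=u^2/4+\partial_x\varphi$. At finite $N$, these derivatives are $E\langle n^2\rangle/2$ and $E\langle n^2-R^2\rangle/4$, and they converge by convexity in $g$ and $\sqrt x$. Hence

$$q_2=-4\,\partial_x\varphi\big|_{\xi=\mu+\gamma u}. \tag{12}$$

Coexisting phases correspond to different maximizers, each with its own value (12).

Our second result shows that the threshold cannot be improved. For $\Gamma>1$, let

$$n_\pm=\tfrac12(1\pm m),\qquad m=\tanh\Gamma m,\quad m>0. \tag{13}$$

**(B)** *In the clean spherical model with $d=3$, $\bar n$ jumps at some $\mu$ if and only if $\Gamma>1$. Two nonpolar phases coexist if and only if, in addition, $xn_+^2\le3$. The transition is then at $\mu=-2\Gamma$, and $\bar n$ jumps from $n_-$ to $n_+$. For any $d$, the coexistence of two nonpolar phases requires $\Gamma>1$ and $xn_+^2\le d$.*

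Put $\varphi_0=\ln(1+e^\xi)$ and $\rho=\varphi_0'(\xi)$. Jensen's inequality gives $\varphi\le\varphi_0$. We shall show that

$$\varphi=\varphi_0\quad\text{if } x\rho\le d,\ \text{ or if } d=3 \text{ and } x\max(\rho,\tfrac12)^2\le3, \tag{14}$$

$$\varphi<\varphi_0\quad\text{if } x\rho^2>d. \tag{15}$$

For (14), we use the second moment method [20]. Restrict the integral in (6) to configurations with exactly $M$ off-center ions, $M/N\to\rho$, and call it $Z_M$. Then $N^{-1}\ln EZ_M\to\varphi_0$, and

$$EZ_M^2/(EZ_M)^2=\overline{\exp(xNR^2/2)},$$

where the bar denotes the average over two independent uniform configurations of this kind.

Let $S(t)=e^{\theta(t)}$ be the average of $e^{t\,\mathbf e\cdot\mathbf e'}$ over unit vectors, and let $L$ be the number of ions that are off-center in both configurations. Then $\overline{e^{tNR}}=\overline{e^{\theta L}}$. Comparison of power series gives $0\le\theta\le t^2/2d$. Since $L\le M$, it follows that $\overline{e^{tNR}}\le e^{Mt^2/2d}$.

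For $d=3$, we need a finer estimate. Here $S=\sinh t/t$, and $\ell=\theta'$ obeys $\ell'=1-\ell^2-2\ell/t$. For $U=t/\omega$, with $\omega=(9+t^2)^{1/2}$,

$$U'-(1-U^2-2U/t)=(\omega-3)(2\omega-3)/\omega^3\ge0.$$

Consequently, $t^2(U-\ell)\exp\int_0^t(U+\ell)$ is nondecreasing from zero, so $\ell\le U$ for $t>0$. Integration gives $\theta\le\omega-3$, that is,

$$\theta+\theta^2/6\le t^2/6. \tag{16}$$

Generate the two occupation patterns $n_i,n_i'$ as independent Bernoulli variables with mean $\rho_N=M/N$, conditioned to contain $M$ ones each. This condition has probability at least $(N+1)^{-2}$. Under it,

$$L-N\rho_N^2=\sum_i\big[(n_i-\tfrac12)(n_i'-\tfrac12)-(\rho_N-\tfrac12)^2\big].$$

Without the conditioning, the terms on the right are independent and centered, and each has range $1/2$. Hoeffding's lemma therefore gives

$$\overline{e^{\theta L}}\le(N+1)^2\exp N(\rho_N^2\theta+\theta^2/32).$$

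For $\rho_N\ge1/2$, we have $1/32<\rho_N^2/6$, and (16) bounds the exponent by $N\rho_N^2t^2/6$. For $\rho_N<1/2$, we use the bound at $M=\lceil N/2\rceil$, since $L$ increases stochastically with $M$.

In each case, $\overline{e^{tNR}}\le(N+1)^2e^{Nst^2/2}$, where $s$ tends to $\rho/d$ or to $\max(\rho,\tfrac12)^2/3$. Set $t=z\sqrt{x/N}$ and average over a standard Gaussian $z$. For $xs<1$, the ratio of the moments is at most $(N+1)^2(1-xs)^{-1/2}$.

By the Paley-Zygmund inequality, $Z_M\ge EZ_M/2$ with probability at least of order $N^{-2}$. On the other hand, Gaussian concentration makes any fixed deviation of $N^{-1}\ln Z_M$ from its mean exponentially unlikely. Thus, $N^{-1}E\ln Z_M\to\varphi_0$. This proves (14), with the boundary cases following by continuity.

For (15), we use Guerra's interpolation [21] between $\sqrt xX$, at $t=1$, and $\sqrt{xq}\sum\mathbf z_i\cdot\mathbf r_i$, at $t=0$. The $\mathbf z_i$ are standard Gaussian vectors. Here $\dot C=\tfrac12xN[(R-q)^2-q^2]$, and (5) gives, for any $\nu$ and $V_i$,

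$$\varphi_N=\Phi(q)-\Delta(1),\qquad \Delta(t)=\frac x4\int_0^tE\langle(R-q)^2\rangle_{t'}\,dt', \tag{17}$$

$$\Phi(q)=\tfrac14xq^2+E\ln\int\exp\big[\sqrt{xq}\,\mathbf z\cdot\mathbf r+(\xi-\tfrac12xq)r^2-\beta V(\mathbf r)\big]d\nu. \tag{18}$$

In the clean spherical model, $\Phi-\varphi_0=xq^2/4+E\ln(1+\rho Y)$, with $Y=e^{-v/2}S(\sqrt v\,|\mathbf z|)-1$ and $v=xq$. One has $EY=0$, $EY^2=S(v)-1=v^2/2d+O(v^4)$, and $E|Y|^3=O(v^3)$. Therefore

$$\Phi-\varphi_0=\tfrac14xq^2(1-x\rho^2/d)+O(q^3),$$

and (15) follows by taking $q$ small.

As a function of $y$, $\varphi$ is differentiable and concave, and it reaches its maximum $\varphi_0$ at large $y$, by (14). Its derivative vanishes exactly where this maximum is reached. By (12), a phase is therefore nonpolar if and only if $\varphi=\varphi_0$ at its value of $\xi$.

We can now finish the proof of (B). Write (11) as a maximum over $\xi=\mu+\gamma u$. If $\varphi(\xi)-\xi^2/2\gamma$ is not concave, its concave envelope has a linear segment, and two maximizers occur at some $\mu$. It is thus enough to find an interval on which $\varphi=\varphi_0$ and $\gamma\rho(1-\rho)>1$. For $\Gamma>1$ and $x\le12$, take $\rho$ just below $1/2$. For $x>12$, take $\rho$ just below $3/x$, where $\gamma\rho(1-\rho)$ approaches a value above $9/8$. Both intervals are covered by (14). The converse is contained in (A).

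Suppose that two nonpolar phases coexist. Since $\varphi$ touches $\varphi_0$ at both, they are stationary points of equal height of

$$f_0(u)=\varphi_0(\mu+\gamma u)-\gamma u^2/2.$$

This function has at most three stationary points, so the two must be its maxima. The difference of their heights is strictly monotonic in $\mu$ and vanishes, by symmetry, at $\mu=-\gamma/2$. Hence $\Gamma>1$ and $u=\rho=n_\pm$, and (15) requires $xn_+^2\le d$.

Conversely, let $d=3$ and $xn_+^2\le3$. Then (14) holds at both maxima of $f_0$. As $\varphi\le\varphi_0$ everywhere, they are global maximizers in (11). This completes the proof of (B).

At $J\to0$, the condition $\Gamma>1$ reduces to the criterion of Ref. [2]. The second term in (3) is an attraction between off-center ions produced by the fluctuations of their directions. Since $\Gamma=1$ implies $x\le8$, while $n_+\to1/2$ there, the critical point lies strictly inside the nonpolar region for every ratio $\Lambda/J$.

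In particular, a nonpolar transition exists with no elastic coupling at all. At $\Lambda=0$, it occupies the narrow interval $8<x\le x_e$, where $x_e\approx8.13$ solves $xn_+^2=3$. For $d=1$ or $2$, the same conditions would give $xn_+^2>2\ge d$, so no such transition exists. The correlation of directions can therefore be the driving force, and for this it is essential that the ions occupy a sphere rather than a circle or a double well.

For $\Gamma>1$ and $xn_+^2<3$, the jump survives weak local disorder. Indeed, the $V_i$ change $\varphi$ by at most $\beta E\|V\|$, uniformly in $\xi$. For $\mu$ near $-2\Gamma$, every maximizer then stays near $n_-$ or $n_+$, and it must pass from one neighborhood to the other. In both phases, $q_2$ tends to zero with the disorder, by (12) and the convergence of derivatives of convex functions.

Statement (A) still permits weak singularities, such as a continuous glass transition. Our third result removes them at high temperatures, for disorder of any strength. Let $\mathbf m$ and $\mathsf C$ be the mean and the covariance matrix of $\mathbf r$ in the one-ion weight of (18).

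**(C)** *If $x<1$, then $\varphi=\Phi(q)$, where $q$ is the unique root of $q=E|\mathbf m|^2$ in $[0,1]$. If also $\Gamma<1$, then $\psi$ is infinitely differentiable in temperature and pressure.*

The integral in (18), as a function of the field $\sqrt v\,\mathbf z$ and of $v=xq$, obeys the backward heat equation. This gives

$$\frac{d}{dq}E|\mathbf m|^2=xE\big[\operatorname{tr}\mathsf C^2-2\,\mathbf m\cdot\mathsf C\mathbf m\big]\le x<1,$$

since $\mathsf C\ge0$ and $\operatorname{tr}\mathsf C\le1$. As $0\le E|\mathbf m|^2\le1$, the root exists and is unique. All derivatives in $v$, $\xi$ and $\beta$ are averages of cumulants of $\mathbf r$ and $V$, and they are finite. The root is therefore smooth, by the implicit function theorem.

It remains to show that $\Delta(1)\to0$. We adapt the quadratic replica coupling of Ref. [22]. Fix $\lambda$ with $x<\lambda<1$, and put

$$W(t)=N^{-1}E\ln\big\langle\exp[\tfrac12N(\lambda-xt)(R-q)^2]\big\rangle_t.$$

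Let $f(t)$ be the interpolated version of (6), so that $f'=xq^2/4-\Delta'$. Then $2f+W$ describes a coupled pair of replicas. In its derivative, the cross covariance inside the pair contributes $\tfrac12x[(R-q)^2-q^2]$, and the coupling contributes $-\tfrac12x(R-q)^2$. The four covariances between two independent pairs contribute at most $xq^2$. Thus, $2f'+W'\le xq^2/2$, or $W'\le2\Delta'$. Together with Jensen's inequality, this gives

$$\frac{2(\lambda-x)}{x}\,\Delta'(t)\le W(t)\le W(0)+2\Delta(t). \tag{19}$$

At $t=0$, the ions are independent and $|\mathbf r_i\cdot\mathbf r_i'|\le1$. Hoeffding's lemma and a Gaussian integration give

$$NW(0)\le-\tfrac12\ln(1-\lambda)+\frac{\lambda}{2(1-\lambda)}\,NE\Big(N^{-1}\sum_i|\mathbf m_i|^2-q\Big)^2.$$

The last factor, $NE(\cdots)^2$, is at most 1. Gronwall's inequality, applied to (19), yields $\Delta(1)=O(1/N)$. For $\Gamma<1$, the maximizer in (11) is nondegenerate, so $\psi$ is smooth. This proves (C).

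A ferroelectric mean coupling can be added to (1) as the term $j|\sum_i\mathbf r_i|^2/2N$, with $j\ge0$. It leaves $\psi$ unchanged for $j<d$, provided that $\nu$ and the distribution of $V_i$ are isotropic. Indeed, rotating each $\mathbf r_i$ independently preserves the distribution of (1). Average over these rotations, using Jensen's inequality, a Gaussian linearization of the square, and $\theta\le t^2/2d$. The resulting increase of $E\ln Z$ is at most $-\tfrac d2\ln(1-j/d)$, independently of $N$.

The polar mechanism also works with short-range forces. Take the eight-site chain model [23] on a simple cubic lattice with free boundaries, and add an on-center state. Then $\mathbf r_i=n_i\boldsymbol\sigma_i/\sqrt3$, with $n_i=0,1$ and $\sigma_i^\alpha=\pm1$. Let a bond along the axis $\alpha$ contribute $\pm k\,n_in_j\sigma_i^\alpha\sigma_j^\alpha$ to $-\beta H$, with arbitrary quenched signs.

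The $\sigma_i^\alpha$ form independent open chains, and summing over them gives a factor $\cosh k$ for each bond with two off-center ends. What remains is exactly the nearest-neighbor two-state Hamiltonian of Ref. [2], with attraction $k_BT\ln\cosh k$. It has a first order transition when $\tfrac14\ln\cosh k$ exceeds the critical coupling of the cubic Ising model. In both phases, polar correlations are bounded by $(\tanh k)^{|i-j|}$. Aggregation caused by annealed spins is known in other diluted lattice models [24].

## 3. Pb displacements in PMN

Put $T_e=\Lambda/4k_B$ and $T_g=J/\sqrt3\,k_B$. By (14) and (15), $T_g$ is the glass temperature of the clean, fully off-center crystal. The condition $\Gamma<1$ reads

$$T>T_*=\tfrac12\Big[T_e+\sqrt{T_e^2+\tfrac32T_g^2}\,\Big], \tag{20}$$

and (C) applies above $\sqrt3\,T_g$. The numbers below are estimates from published data.

The lattice parameter of PMN is 4.05 Å, and its high-temperature expansion rate is reported as $2.5\times10^{-5}$ K$^{-1}$ [4]. Assume, as in Ref. [2], that most ions are off-center at low temperatures. Even if the off-centering canceled the entire thermal contraction below 620 K, the excess volume would be only $\epsilon\approx0.047$. We take $K=103$ GPa [25] and replace the last factor in (2) by unity, which overestimates $\Lambda$ about twice. This gives $T_e\lesssim275$ K.

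For $T_g$, we take the freezing temperature, about 220 K [26]. Then $T_*\lesssim330$ K, and $\Gamma\lesssim0.5$ at 620 K. To reach the threshold at 620 K, $T_g$ would have to exceed about 750 K. If the mean coupling is estimated from the Curie-Weiss temperature, about 400 K [3], it has no effect at higher temperatures. The model thus gives a smooth free energy at 620 K and, with less margin, at 420 K.

This does not conflict with the critical look of the displacement distribution. As an example, take the two-state model with isotropic disorder, and broaden both states by independent Gaussian vibrations of variance $\sigma^2$. With $\eta=\delta^2/\sigma^2$ and $t=\eta r$, the density is

$$P\propto e^{-t^2/2\eta}\Big[1-w+w\frac{\sinh t}{t}\Big],\qquad \frac{w}{1-w}=\frac{\bar n}{1-\bar n}\,e^{-\eta/2}.$$

Near the center,

$$\ln P=\mathrm{const}+\tfrac16(w-3/\eta)\,t^2+\tfrac1{360}w(3-5w)\,t^4+O(t^6). \tag{21}$$

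The center turns into a minimum when $w$ crosses $3/\eta$. Let this happen at $T_d$, at a nonzero rate. If $3<\eta<5$ there, a maximum branches off the center with radius proportional to $(T_d-T)^{1/2}$. At $\eta=5$, the quartic coefficient vanishes and the sextic one equals $-1/21000$, so the exponent is $1/4$. For $\eta>5$, an outer maximum has already overtaken the central one, and the position of the highest maximum has changed by a jump.

Hence, an apparent exponent of 0.3 and a small jump are both natural near $\eta=5$, while $\bar n(T)$ remains smooth. Moreover, the central minimum requires

$$\frac{\bar n}{1-\bar n}\ge\frac{3e^{\eta/2}}{\eta-3}\ge\tfrac32e^{5/2},$$

that is, $\bar n>0.94$. In this example, the splitting marks the near completion of the off-centering rather than its onset.

## 4. Conclusions

The mean field criterion of Ref. [2] has been replaced by the exact threshold $\Gamma=1$, which includes the dipolar bonds. No local potential, random field or glass ordering can produce a first order transition below it, and the clean spherical model has one everywhere above it. This transition is nonpolar exactly when $xn_+^2\le3$, and it can occur without elastic forces.

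These statements are proved for infinite-range dipolar bonds and isotropic elasticity. They concern equilibrium and do not test the proposed change from soft-mode to order-disorder dynamics. Within the model, the measured couplings of PMN are too weak for a transition at the Burns temperature. A true transition there would have to come from interactions omitted in (1), such as strong short-range coupling between the Pb ions.
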